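\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\PP}[1]{\mathbb{P}\!\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\ci}{\mathrm{CI}}
\newcommand{\KL}{\mathrm{KL}}

\title{Post-Selection Inference without Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference on a target chosen from the data usually rests on holding out data, on making the selection stable, or on covering all possible targets at once. We show that none of these is needed. For i.i.d.\ records and an \emph{arbitrary} selection algorithm that sees all of them, we construct finite-sample confidence intervals for the target actually selected. Their validity requires only that the sample size be random. If the records take $k$ values and the sample size is uniform on $\{n,\dots,2n\}$, the width is of order $(\log k/n)^{1/4}$, and we prove that this is the minimax rate when $k\gtrsim n^3$. The number of records needed for informative intervals is of order $\log k$ in this case, $\log^2k$ for a Poisson sample size, and $\sqrt k$, up to a logarithmic factor, for a fixed one. Simultaneous inference needs order $k$.
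\end{abstract}

\section{Introduction}

Classical confidence intervals concern a target that was fixed before the data were seen. Much of modern data analysis runs in the opposite order. A model is trained or a subgroup is discovered, and the analyst then asks how this particular object behaves in the population. The sample that produced the object can misrepresent it by an arbitrary amount.

There are three general remedies. Data splitting \cite{rinaldo} makes the selection on part of the data. Simultaneous inference \cite{berk} covers every target that might have been selected. Zrnic and Jordan \cite{zj} randomize the selection until it is \emph{stable}, and then correct the classical interval by an amount that depends only on the degree of stability. The first and third remedies change what is selected. The second is vacuous when the algorithm can output a rich class of targets.

This leaves a basic question. What can be said about the output of a given algorithm, left as it is and run on all the data? Known impossibility results \cite{gastpar1,gastpar2} suggest that without stability the answer is nothing. In this paper we show that a great deal can be said, and that the answer depends sharply on a feature of the problem that is usually ignored: whether the sample size is random.

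Here is the setting. We observe $N$ independent records from an unknown distribution $P$. An algorithm reads them and returns a function $\hat f$ with values in $[0,1]$, such as the loss of a trained model. The target is the population mean $P\hat f$. We may rerun the algorithm, but we assume nothing about it.

\begin{theorem}[Informal]
\label{thm:informal}
Let the records take $k$ possible values, and let the selection algorithm be arbitrary.
\begin{itemize}
\item[(a)] If $N$ is spread over $h$ values, there is a valid interval for $P\hat f$ of width $O((\log k/h)^{1/4})$.
\item[(b)] If $N$ is uniform on $\{n,\dots,2n\}$ and $k\gtrsim n^3$, no method attains a smaller order for all algorithms.
\item[(c)] The width can be made to vanish for all algorithms if and only if $n\gg\log k$ when $N$ is uniform, and if and only if $n\gg\log^2k$ when $N\sim\mathrm{Poisson}(n)$. When $N=n$ is fixed, $n\gg\sqrt k\log k$ is sufficient and $n\gtrsim\sqrt k$ is necessary.
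\end{itemize}
\end{theorem}

Covering all functions simultaneously amounts to learning $P$ in total variation, which takes order $k$ records. For records of $d$ bits, Theorem~\ref{thm:informal} lowers this requirement from $2^d$ to $d$, or to $d^2$ under Poisson sampling. It also shows that replacing a fixed sample size by a Poisson one, normally a harmless device, changes the sample complexity exponentially.

The finite alphabet is only for illustration. With a random sample size, coverage holds for every distribution on every space. The width is then governed by the Kullback--Leibler divergence of $P$ from a reference distribution of our choice.

Our method moves the indistinguishability requirement of \cite{zj} from the selection to the sample size. We replay the selection on growing portions of the data, predict each resulting target, and check the prediction on the next few records. An online learner can fail these checks only rarely. The final selection cannot be checked, because no records remain. But if the sample size is random, the final selection is statistically indistinguishable from a typical earlier one.

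\paragraph{Organization.}
Section~\ref{sec:vignettes} gives two examples and Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:setup} defines the spread of a sample size. Section~\ref{sec:cis} constructs the intervals and establishes their coverage, and Section~\ref{sec:width} bounds their width. Section~\ref{sec:fixed} treats fixed sample sizes. Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:discussion} lists what remains open. Proofs are in the Appendix.

\section{Motivating vignettes}
\label{sec:vignettes}

We describe two consequences of the theory. In both, $C_\alpha$ depends only on the error level $\alpha$, and the estimates are those of Sections~\ref{sec:cis} and~\ref{sec:width}.

\paragraph{Vignette 1: Test error without a test set.}
Each record is a pair $(X,Y)$ with a binary label. Labels are scarce but covariates are plentiful, so we treat the distribution of $X$ as known. An algorithm uses all $N$ records to train a classifier $\hat g$, and we want its error $\mathrm{Err}(\hat g)=P\{\hat g(X)\ne Y\}$. The algorithm may interpolate the data, and its output may change completely when one record is added.

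\begin{claim}
\label{claim:error}
For every learning algorithm there is an estimate $p$ with the following property, whatever the covariate space and the conditional distribution of $Y$. If $N$ is uniform on $\{n,\dots,2n\}$, then
$$\PP{|p-\mathrm{Err}(\hat g)|\le C_\alpha n^{-1/4}}\ge1-\alpha.$$
If $N\sim\mathrm{Poisson}(n)$, the same holds with $n^{-1/8}$ in place of $n^{-1/4}$.
\end{claim}

The bound involves neither the dimension of $X$ nor the complexity of the classifier.

\paragraph{Vignette 2: Subgroup discovery.}
Now each record is a string of $d$ bits, one of which is an outcome $Y$, and nothing is known about $P$. An algorithm searches the data and reports a subgroup $\hat G$, which can be any subset of $\{0,1\}^d$. We want the population mean $\theta_{\hat G}$ of $Y$ in that subgroup.

\begin{claim}
\label{claim:subgroup}
For every search algorithm there are estimates $p_1$ of $P(\hat G)$ and $p_2$ of $P(Y\mathbf 1_{\hat G})$ with the following property. If $N$ is uniform on $\{n,\dots,2n\}$ and $w=C_\alpha(d/n)^{1/4}$, then
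$$\PP{|p_1\theta_{\hat G}-p_2|\le 2w}\ge1-\alpha.$$
If $N\sim\mathrm{Poisson}(n)$, the same holds with $w=C_\alpha(d^2/n)^{1/8}$.
\end{claim}

The resulting interval is $(p_2\pm2w)/p_1$. A simultaneous correction over all subgroups is uninformative until $n$ is of order $2^d$.

\section{Related work}
\label{sec:related}

\paragraph{Simultaneous and conditional coverage.}
Berk et al.~\cite{berk} protect against all selection procedures at once, and they ask what can be gained when a specific procedure is followed. Conditional methods \cite{fithian,lee} answer this in parametric models by describing the selection event. Markovic et al.~\cite{markovic} and Liu et al.~\cite{liu} estimate that event by rerunning a black-box algorithm, under normality or asymptotic normality of suitable statistics. We also rerun the algorithm. Our guarantees are unconditional, finite-sample and distribution-free.

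\paragraph{Algorithmic stability.}
The corrections of \cite{zj}, the theory of adaptive data analysis \cite{dwork,bassily}, and the leakage bound of Banerjee \cite{banerjee} all limit what the selection learns about the sample. Our selections see the entire sample. We borrow from this literature the device of updating a candidate distribution whenever a check exposes an error, which goes back to Hardt and Rothblum \cite{hr}. Gribelyuk et al.~\cite{gribelyuk} recently used a hierarchy of such corrections to determine the sample complexity of adaptive statistical queries up to logarithmic factors. In their setting the raw data remain hidden from the analyst.

\paragraph{Estimating the error of a trained model.}
Guarantees for cross-validation rely on stability or on bounded complexity \cite{kearnsron,bousquet}. Even in linear models, cross-validation tracks the average error of the algorithm rather than the error of the fitted model \cite{bates}. Black-box tests of stability and of average error are subject to strong impossibility results \cite{kim,luo}. The work closest to ours is by Gastpar et al.~\cite{gastpar1,gastpar2}. At a fixed sample size, they exhibit algorithms whose error cannot be estimated, in particular when $n$ is below a constant times the square root of the domain size. Our Theorem~\ref{thm:lower}(b) is a version of their result, and we do not claim it as new. We show that the square root is the true boundary, and that the boundary drops exponentially when the sample size is random.

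\paragraph{Online learning and sample amplification.}
Checking each model on later records is the idea of prequential analysis and progressive validation \cite{dawid,bkl}. These evaluate an average over models, whereas we evaluate the final one. Stopping at a random time is standard in online-to-batch conversion \cite{helmbold}, and it also underlies selective prediction \cite{qiao} and the pinning lemma \cite{montanari}. Enforcing coverage by counting past errors is in the spirit of Gibbs and Cand\`es \cite{gibbs}. That about $n/\sqrt k$ duplicates can be hidden among $n$ records is the sample amplification phenomenon of Axelrod et al.~\cite{axelrod}; we prove the particular form that we need. Our lower bound multiplies many perturbations of the type used by Paninski \cite{paninski}, each tuned to an all-or-nothing transition \cite{nwz}. To our knowledge, the coverage guarantee for the final selection, the minimax rate, and the positive results in Theorem~\ref{thm:informal}(c) are new.

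\section{Sample size and selection}
\label{sec:setup}

Let $Z_1,Z_2,\dots$ be independent records with distribution $P$ on a measurable space $\mathcal Z$. We observe the first $N$, where $N$ is independent of the records. We write $Pf=\int f\,dP$ and $[k]=\{1,\dots,k\}$.

A \emph{selection} is a list $F=(f_1,\dots,f_s)$ of functions from $\mathcal Z$ to $[0,1]$, and its target is $\beta_F=(Pf_1,\dots,Pf_s)$. A \emph{selection algorithm} $\hat S$ maps each finite sequence of records to a selection of length $s$. It may be randomized, in which case each call uses independent randomness. Beyond joint measurability we assume nothing about it. The analyst has computed $\hat F=\hat S(Z_1,\dots,Z_N)$, and we seek simultaneous intervals for the entries of $\beta_{\hat F}$.

We use the notion of closeness from differential privacy.

\begin{definition}[Indistinguishability]
We write $A\approx_{\eta,\tau}A'$ if $\PP{A\in\mathcal O}\le e^\eta\,\PP{A'\in\mathcal O}+\tau$ for every measurable set $\mathcal O$.
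\end{definition}

In \cite{zj}, a selection is stable if it is indistinguishable from an oracle selection that ignores the data. We ask instead that the sample size be indistinguishable from many shifts of an oracle sample size.

\begin{definition}[Spread]
\label{def:spread}
The sample size $N$ has \emph{spread} $h$ if there is an integer-valued random variable $N_0$ such that $N\approx_{\log2,\,0}N_0+j$ for every $j\in\{0,\dots,h-1\}$.
\end{definition}

\begin{example}
\label{ex:spread}
Suppose that $N$ has a unimodal mass function $q$ with $\max q\le1/h$. Put $\bar q(u)=\max_{0\le j<h}q(u+j)$ for $u\in\mathbb Z$. By unimodality, $\sum_u\bar q(u)=1+(h-1)\max q\le2$. Taking $N_0$ with mass function proportional to $\bar q$ shows that $N$ has spread $h$. In particular, the uniform distribution on $\{n,\dots,2n\}$ has spread $n$, and the Poisson distribution with integer mean $n$ has spread $\lfloor\sqrt n\rfloor$. The Poisson case arises whenever records arrive at random during a fixed period.
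\end{example}

\section{Confidence intervals after arbitrary selection}
\label{sec:cis}

Fix $\alpha\in(0,1)$, an integer $h$, and a desired half-width $w\in(0,1]$. Set
\begin{equation}
\label{eq:params}
\delta=\frac{\alpha^2}{64},\qquad b=\left\lceil\frac{8\log(s/\delta)}{w^2}\right\rceil,\qquad K=\left\lfloor\frac hb\right\rfloor,\qquad B=\left\lfloor\frac{\alpha K}8\right\rfloor.
\end{equation}
Here $b$ is a batch size, $K$ is a number of rounds, and $B$ is a budget of failed checks. If $K=0$ we report $[0,1]^s$.

Algorithm~\ref{alg:check} processes a sequence of data sets. It uses a \emph{predictor}, which is any rule that proposes a value $p_i\in[0,1]^s$ for the current target. The predictor may use the data sets and selections up to the current round, and the earlier batches. It is not told $T$.

\begin{algorithm}[H]
\caption{Predict and check}
\label{alg:check}
\begin{algorithmic}
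\STATE \textbf{input:} data sets $Z^{(0)},\dots,Z^{(T)}$, and batches $0,\dots,T-1$ of $b$ records each
\STATE Set $U=0$
\FOR{$i=0,1,\dots,T$}
\STATE Compute $F_i=\hat S(Z^{(i)})$ and the prediction $p_i$
\STATE Let $\ci_i=\{\beta:\|\beta-p_i\|_\infty\le w\}$ if $U<B$, and $\ci_i=[0,1]^s$ otherwise
\IF{$i<T$}
\STATE Let $\bar p_i$ be the average of $F_i$ over batch $i$
\STATE If $\|\bar p_i-p_i\|_\infty>3w/4$, flag round $i$ and increase $U$ by one
\ENDIF
\ENDFOR
\STATE \textbf{output:} $\ci_T$
\end{algorithmic}
\end{algorithm}

We call the batches \emph{fresh} if, for each $i$, batch $i$ consists of $b$ independent draws from $P$ that are independent of $Z^{(0)},\dots,Z^{(i)}$, of the earlier batches, and of the randomness used so far. The following lemma says that most rounds are covered.

\begin{lemma}
\label{lem:rounds}
Run Algorithm~\ref{alg:check} with $T=K\ge1$ and fresh batches. For every $P$, every selection algorithm and every predictor,
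$$\frac1K\sum_{i=0}^{K-1}\PP{\beta_{F_i}\notin\ci_i}\le\frac\alpha6.$$
\end{lemma}

To cover the final selection, we make it a random round. Draw $T$ uniformly from $\{0,\dots,K-1\}$. If $N<Tb$, report $[0,1]^s$. Otherwise put $t_i=N-(T-i)b$ and run Algorithm~\ref{alg:check} with
$$Z^{(i)}=(Z_1,\dots,Z_{t_i}),\qquad \text{batch } i=(Z_{t_i+1},\dots,Z_{t_{i+1}}).$$
The last data set is the full sample, and for $F_T$ we use the analyst's own selection $\hat F$. Call the output $\ci$.

\begin{theorem}
\label{thm:valid}
If $N$ has spread $h$, then for every $P$, every selection algorithm and every predictor,
$$\PP{\beta_{\hat F}\notin\ci}\le\alpha/3.$$
\end{theorem}

A poor predictor can therefore make the interval uninformative, but it cannot make it invalid. We reserve the rest of the error level for the event that the interval is uninformative.

The probability in Theorem~\ref{thm:valid} includes the draw of $N$. Section~\ref{sec:lower} shows that this is unavoidable: informative intervals that are valid at every sample size do not exist in general.

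Lemma~\ref{lem:rounds} is also useful by itself. Its proof does not use that the selections come from an algorithm. Suppose that batches arrive between interim analyses, and that at each analysis a person who has seen all the raw data chooses a target freely. Then the intervals $\ci_i$, each issued before any further data arrive, have an average miscoverage of at most $\alpha/6$.

\subsection{Comparison with data splitting}

Holding out $h$ records gives an interval of width about $h^{-1/2}$, but for a different target, namely the one selected without those records. An unstable algorithm may return a good model on one data set and a bad model on a slightly larger one, so that interval says nothing about $\hat F$.

If the analyst is free to discard $\hat F$, splitting is the better tool. Our results concern the case where she is not, for instance because the deployed model was refit on all the data or the finding has already been reported. The next section shows that a spread of $h$ then does the work of a holdout set of about $\sqrt{h/\log k}$ records.

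\section{The design of predictors}
\label{sec:width}

We give two predictors. The first works for every selection algorithm. The second gives shorter intervals when the algorithm happens to be stable.

\paragraph{Exponential weights.}
Fix a reference distribution $Q_0=Q$ on $\mathcal Z$. In round $i$, predict $p_i=(Q_if)_{f\in F_i}$. If the round is not flagged, put $Q_{i+1}=Q_i$. If it is flagged, let $f\in F_i$ be an entry at which $|\bar p_i-p_i|$ is largest, let $\sigma\in\{\pm1\}$ be the sign of $\bar p_i-p_i$ at that entry, and put
\begin{equation}
\label{eq:update}
Q_{i+1}(dz)\propto e^{2w\sigma f(z)}\,Q_i(dz).
\end{equation}

\begin{theorem}
\label{thm:width}
Suppose that $\KL(P\|Q)\le D$ and
\begin{equation}
\label{eq:h}
h\ge\frac{1100\,(D+w^2)\log(8s/\alpha)}{\alpha w^4}.
\end{equation}
Run Algorithm~\ref{alg:check} with exponential weights, fresh batches and any $T\le K$. Then, for every selection algorithm, the output has half-width $w$ with probability at least $1-\alpha/2$.
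\end{theorem}

For fixed $\alpha$ and $s$, this gives a half-width of order $((D+1)/h)^{1/4}$. If $\mathcal Z=[k]$ and $Q$ is uniform, we can take $D=\log k$. If $P$ has a density on $[0,1]^d$ bounded by $e^{d}$, we can take $D=d$, although simultaneous inference over all functions is then impossible at any sample size.

The procedure calls $\hat S$ fewer than $K$ additional times. If $Z=(X,Y)$ and $Q$ has the correct distribution of $X$, the update \eqref{eq:update} may be normalized separately for each value of $X$, and Theorem~\ref{thm:width} still holds. With binary labels, each prediction is then a single average over covariates.

There is no need to know $D$.

\begin{corollary}
\label{cor:adapt}
Let $N$ have spread $h\ge2$, and put $L=\lceil\log_2h\rceil$. Run the procedure of Section~\ref{sec:cis} with exponential weights for each $w\in\{2^{-1},\dots,2^{-L}\}$, at level $\alpha/L$, and intersect the outputs with $[0,1]^s$ and with each other. The result covers $\beta_{\hat F}$ with probability at least $1-\alpha/3$. With probability at least $1-\alpha/2-\PP{N<h}$, its half-width is at most
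$$2\left(\frac{1100\,(\KL(P\|Q)+1)\,L\log(8sL/\alpha)}{\alpha h}\right)^{1/4}.$$
\end{corollary}

\paragraph{The sample mean.}
Now let $p_i$ be the average of $F_i$ over $Z^{(i)}$, the naive estimate. Following \cite{zj}, call $\hat S$ $(\eta,\tau,\nu)$-stable at sample size $t$ if there is a random selection $F_0$, independent of the data, such that $\hat S(z)\approx_{\eta,\tau}F_0$ for all $z$ in a set of $P^t$-probability at least $1-\nu$.

\begin{proposition}
\label{prop:stable}
Suppose that $N\ge n+h$ almost surely and that $\hat S$ is $(\eta,\tau,\nu)$-stable at every sample size $t\ge n$. If $K\ge8/\alpha$ and $w^2\ge2(\eta+\log(s/\delta))/n$, then the procedure of Section~\ref{sec:cis} with the sample mean returns half-width $w$ with probability at least $1-\alpha-16(\tau+\nu)/\alpha$.
\end{proposition}

When $h$ is of order $n$ and $\alpha,s$ are fixed, this is the half-width of order $\sqrt{(1+\eta)/n}$ given by the correction in \cite{zj}. The difference is that stability no longer has to be proved, since coverage holds whether or not it is present.

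\section{Fixed sample size}
\label{sec:fixed}

Suppose now that $N=n$ is fixed and $\mathcal Z=[k]$. Shorter data sets are of no use, because the algorithm may behave differently at size $n$ than at every other size. Instead we free a record by overwriting it with a copy of another record. If this is done rarely enough, the copies are hidden among the repetitions that occur naturally.

Use the parameters \eqref{eq:params} with
\begin{equation}
\label{eq:hfixed}
h=\left\lfloor\frac n{16}\sqrt{\frac\alpha k}\right\rfloor.
\end{equation}
Draw $T$ uniformly from $\{0,\dots,K-1\}$. Draw $Tb$ disjoint ordered pairs $(u,v)$ of positions in $[n]$ uniformly at random, and divide them into groups $0,\dots,T-1$ of size $b$. Let $Z^{(i)}$ be the sample with $Z_u$ replaced by $Z_v$ for every pair in groups $i,\dots,T-1$. Let batch $i$ consist of the original records $Z_u$ for the pairs in group $i$. These batches are fresh, and $Z^{(T)}$ is the full sample. Run Algorithm~\ref{alg:check} with $F_T=\hat F$, and call the output $\ci$.

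\begin{theorem}
\label{thm:fixed}
For every $P$ on $[k]$, every selection algorithm and every predictor,
$$\PP{\beta_{\hat F}\notin\ci}\le\alpha/2.$$
With exponential weights and uniform $Q$, the half-width is $w$ with probability at least $1-\alpha/2$ whenever \eqref{eq:h} holds with $D=\log k$.
\end{theorem}

For fixed $\alpha$ and $s$, the half-width is of order $(\sqrt k\log k/n)^{1/4}$. Evaluating the output of an arbitrary algorithm is thus almost quadratically cheaper than learning the distribution.

\section{Optimality}
\label{sec:lower}

We now allow any method, including one that inspects the selection algorithm and has unlimited computation. Take $s=1$ and fix $\alpha\in(0,1/5)$.

\begin{definition}[Minimax half-width]
Say that an interval \emph{fails at width $w$} if it misses $\beta_{\hat F}$ or has half-width larger than $w$. Let $w^*(k,N)$ be the infimum of those $w$ for which the following holds: every selection algorithm on $[k]$ admits an interval that fails at width $w$ with probability at most $\alpha$ under every $P$.
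\end{definition}

\begin{theorem}
\label{thm:lower}
There are absolute constants $c,C>0$ such that the following hold.
\begin{itemize}
\item[(a)] Let $n\ge C$ and $k\ge Cn^3$. Suppose that, with probability at least $0.9$, $N$ lies in a given set of $h$ consecutive integers within $[n/2,2n]$. Then
$$w^*(k,N)\ge c\min\left\{1,\ \left(\frac{\log k}h\right)^{1/4},\ \left(\frac{\log k}{\sqrt n}\right)^{1/3}\right\}.$$
\item[(b)] If $N=n$ and $k\ge Cn^2$, then $w^*(k,N)\ge1/8$.
\end{itemize}
\end{theorem}

The construction explains the fourth root. We multiply the uniform distribution by many independent perturbations of size $\varepsilon$, each drawn from a large codebook. A perturbation stays hidden until the sample reaches a critical size. For the next $1/\varepsilon^2$ records or so, the data point to one codeword without confirming it, and an algorithm that selects this codeword has a target that is uncertain by order $\varepsilon$. An alphabet of size $k$ has room for about $\log k/\varepsilon^2$ perturbations. By staggering their critical sizes we can spoil about $\log k/\varepsilon^4$ sample sizes.

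Combining the upper and lower bounds gives the formal version of Theorem~\ref{thm:informal}.

\begin{corollary}
\label{cor:main}
In the following, $k\ge2$, $n$ is sufficiently large, and the implied constants depend only on $\alpha$.
\begin{itemize}
\item[(a)] If $N$ is uniform on $\{n,\dots,2n\}$, then $w^*\lesssim(\log k/n)^{1/4}$. For $k\ge Cn^3$,
$$w^*(k,N)\asymp\min\left\{1,\ (\log k/n)^{1/4}\right\}.$$
As $n,k\to\infty$, $w^*\to0$ if and only if $n/\log k\to\infty$.
\item[(b)] If $N\sim\mathrm{Poisson}(n)$, then $w^*\lesssim(\log k/\sqrt n)^{1/4}$. For $k\ge Cn^3$, $w^*\gtrsim\min\{1,(\log k/\sqrt n)^{1/3}\}$. As $n,k\to\infty$, $w^*\to0$ if and only if $n/\log^2k\to\infty$.
\item[(c)] If $N=n$, then $w^*\lesssim(\sqrt k\log k/n)^{1/4}$, and $w^*\ge1/8$ for $n\le\sqrt{k/C}$.
\end{itemize}
\end{corollary}

\section{Discussion}
\label{sec:discussion}

The output of any algorithm can be given a valid confidence interval from the data that produced it, provided that the sample size is random or the alphabet is small enough for records to repeat. Stability makes the interval shorter, but it is not needed for coverage. In the worst case its absence costs a fourth root in place of a square root.

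Several questions remain. For a fixed sample size, our thresholds differ by a factor of $\log k$. For a Poisson sample size we have determined the threshold, but the rate beyond it lies between the powers $1/3$ and $1/4$ of $\log k/\sqrt n$. Without a known covariate distribution, the exponential weights predictor requires sums over the whole alphabet, and we do not know when an efficient predictor can match it. Finally, our constants are large and we have not studied the method empirically. Since Theorem~\ref{thm:valid} holds for every predictor, heuristic predictors can be tried at no risk to coverage.

\appendix

\section{Proofs}

\subsection{Accuracy of the batches}

Let $\xi_i=\|\bar p_i-\beta_{F_i}\|_\infty$. If the batches are fresh, Hoeffding's inequality and a union bound give $\PP{\xi_i>x}\le2se^{-2bx^2}$. Put $a=w/4$. By \eqref{eq:params}, $2ba^2\ge\log(s/\delta)\ge1$. Hence
\begin{equation}
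\label{eq:noise}
\PP{\xi_i>w/4}\le2\delta,\qquad
\E(\xi_i-w/4)_+\le\int_a^\infty2se^{-2bx^2}dx\le\frac{se^{-2ba^2}}{2ba}\le\frac{w\delta}4.
\end{equation}

\subsection{Proof of Lemma \ref{lem:rounds}}

Suppose that $\beta_{F_i}\notin\ci_i$. Then $U<B$ at the start of round $i$, and $\|p_i-\beta_{F_i}\|_\infty>w$. So either $\xi_i>w/4$ or round $i$ is flagged. At most $B$ flagged rounds start with $U<B$. Therefore
$$\sum_{i<K}\one{\beta_{F_i}\notin\ci_i}\le B+\sum_{i<K}\one{\xi_i>w/4}.$$
By \eqref{eq:noise}, the expectation is at most $B+2\delta K\le(\alpha/8+\alpha/32)K\le\alpha K/6$.

\subsection{Proof of Theorem \ref{thm:valid}}

Let $g_j(m)$ be the probability that the procedure misses its target when the sample size is $m$ and $T=j$. Set $g_j(m)=0$ for all integers $m<jb$.

Fix an integer $u\ge0$. Consider the run of Algorithm~\ref{alg:check} with $K$ rounds of checking, data sets $(Z_1,\dots,Z_{u+ib})$, and the intervening records as batches. These batches are fresh. Because the predictor is not told $T$, rounds $0,\dots,j$ of this run have the same distribution as the procedure with sample size $u+jb$ and $T=j$. Lemma~\ref{lem:rounds} gives
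$$\frac1K\sum_{j<K}g_j(u+jb)\le\frac\alpha6.$$
This also holds for $u<0$, where every term vanishes.

Since $jb<h$ for $j<K$, Definition~\ref{def:spread} gives $\E g_j(N)\le2\,\E g_j(N_0+jb)$. Thus
$$\PP{\beta_{\hat F}\notin\ci}=\frac1K\sum_{j<K}\E g_j(N)\le2\,\E\left[\frac1K\sum_{j<K}g_j(N_0+jb)\right]\le\frac\alpha3.$$

\subsection{Proof of Theorem \ref{thm:width}}

Consider a flagged round, with $f$ and $\sigma$ as in \eqref{eq:update}. Hoeffding's lemma gives $\log Q_ie^{2w\sigma f}\le2w\sigma Q_if+w^2/2$. Hence
\begin{equation}
\label{eq:potential}
\KL(P\|Q_{i+1})-\KL(P\|Q_i)=-2w\sigma Pf+\log Q_ie^{2w\sigma f}\le-2w\sigma(Pf-Q_if)+\frac{w^2}2.
\end{equation}
(If $Q$ has the correct distribution of $X$ and the update is normalized given $X$, apply Hoeffding's lemma given $X$ and then average. The same upper bound results.)

Because the round is flagged, $\sigma(Pf-Q_if)\ge3w/4-\xi_i$. So the right side of \eqref{eq:potential} is at most $-w^2/2+2w(\xi_i-w/4)_+$. The divergence starts at no more than $D$ and stays nonnegative, so the final number of flags satisfies
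$$U\le\frac{2D}{w^2}+\frac4w\sum_{i<T}(\xi_i-w/4)_+.$$
By \eqref{eq:noise}, the last term has expectation at most $K\delta$.

We have $b\le17w^{-2}\log(8s/\alpha)$. So \eqref{eq:h} gives $h/b\ge64(1+D/w^2)/\alpha$, and then $\alpha K/8\ge4+4D/w^2$. It follows that $B\ge4D/w^2$ and $B\ge\alpha K/16$. By Markov's inequality,
$$\PP{U\ge B}\le\frac{K\delta}{B/2}\le\frac{32\delta}\alpha=\frac\alpha2.$$

\subsection{Proof of Corollary \ref{cor:adapt}}

Coverage follows from Theorem~\ref{thm:valid} and a union bound. Let $2w_0$ be the stated bound on the half-width. If $w_0\ge1/2$, there is nothing to prove. Otherwise, since $w_0\ge1/h$, one of the values $w$ lies in $[w_0,2w_0)$, and it satisfies \eqref{eq:h} at level $\alpha/L$. Given $N\ge h$ and $T$, the batches of that run are fresh, and Theorem~\ref{thm:width} applies.

\subsection{Proof of Claim \ref{claim:error} and Claim \ref{claim:subgroup}}

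For Claim~\ref{claim:error}, let $\hat f(x,y)=\one{\hat g(x)\ne y}$. Let $Q$ draw $X$ from its known distribution and $Y$ as an independent fair bit, so that $\KL(P\|Q)\le\log2$. For Claim~\ref{claim:subgroup}, let $\hat F=(\mathbf 1_{\hat G},Y\mathbf 1_{\hat G})$ and let $Q$ be uniform, so that $\KL(P\|Q)\le d\log2$.

Take $h=n$ or $h=\lfloor\sqrt n\rfloor$ as in Example~\ref{ex:spread}, and take $w$ of the stated order so that \eqref{eq:h} holds. By enlarging $C_\alpha$ we may assume that $w\le1$ and $\PP{N<h}\le\alpha/6$, since the claims are trivial when $w>1$. By Theorems~\ref{thm:valid} and~\ref{thm:width}, the final prediction is within $w$ of $\beta_{\hat F}$ except with probability $\alpha/3+\alpha/2+\alpha/6=\alpha$. This proves Claim~\ref{claim:error}. On the same event, writing $\beta_{\hat F}=(\beta_1,\beta_2)$ with $\beta_2=\beta_1\theta_{\hat G}$ and $\theta_{\hat G}\in[0,1]$,
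$$|p_1\theta_{\hat G}-p_2|\le|p_1-\beta_1|\,\theta_{\hat G}+|\beta_2-p_2|\le2w.$$

\subsection{Proof of Proposition \ref{prop:stable}}

We use Theorem~2 of \cite{zj}. It says that if an interval has miscoverage at most $\gamma e^{-\eta}$ for every fixed selection, then it has miscoverage at most $\gamma+\tau+\nu$ after an $(\eta,\tau,\nu)$-stable selection. Condition on $N$ and $T$. Each data set has $t_i\ge n$ records, so applying this result to Hoeffding's interval gives
$$\PP{\|p_i-\beta_{F_i}\|_\infty>w/2}\le2se^{\eta-nw^2/2}+\tau+\nu\le2\delta+\tau+\nu.$$
A round is flagged only if this event occurs or $\xi_i>w/4$. So $\E U\le K(4\delta+\tau+\nu)$. Since $K\ge8/\alpha$, we have $B\ge\alpha K/16$, and Markov's inequality finishes the proof.

\subsection{Proof of Theorem \ref{thm:fixed}}

We first show that a few duplicates are hard to detect.

\begin{lemma}
\label{lem:duplicates}
Let $m\le h\le n/6$ and $n'-2m\ge n/2$. Draw $n'$ independent records from a distribution $P$ on $[k]$. Choose $m$ disjoint pairs of positions uniformly at random, and in each pair overwrite one record with the other. The resulting distribution has $\chi^2$-divergence at most $\exp(16kh^2/n^2)-1$ from $P^{n'}$.
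\end{lemma}

\begin{proof}
We may assume that $P$ has full support, since a smaller $k$ only improves the bound. Given the matching $M$, the density with respect to $P^{n'}$ is
$$\Lambda_M(z)=\prod_{\{u,v\}\in M}\frac{\one{z_u=z_v}}{P(z_u)}.$$
Thus $1+\chi^2=\E[\Lambda_M\Lambda_{M'}]$, where $M,M'$ are independent matchings and $z\sim P^{n'}$.

The components of the multigraph $M\cup M'$ are paths and alternating cycles, with a shared edge counted as a cycle. The expectation over $z$ factors over components. A path with $e$ edges contributes $\sum_xP(x)^{e+1}/P(x)^e=1$. A cycle has as many edges as vertices, and it contributes $\sum_x1=k$. Hence $1+\chi^2=\E\,k^{\#\text{cycles}}$.

Fix $M$. The probability that $M'$ contains $e$ prescribed disjoint edges is zero if $e>m$, and otherwise it is
$$\prod_{i<e}\frac{m-i}{\binom{n'-2i}2}\le q^e,\qquad q=\frac{8h}{n^2}.$$
There are at most $(2m)^\ell/(2\ell)$ possible alternating cycles with $\ell$ edges of $M$, and each prescribes $\ell$ edges of $M'$. Expand $k^{\#\text{cycles}}=(1+(k-1))^{\#\text{cycles}}$ as a sum over families of vertex-disjoint cycles. With $x=16h^2/n^2\le1/2$, this gives
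$$\E\,k^{\#\text{cycles}}\le\exp\left(k\sum_{\ell\ge1}\frac{(2mq)^\ell}{2\ell}\right)\le\exp\left(\frac k2\sum_{\ell\ge1}x^\ell\right)\le e^{kx}.\qedhere$$
\end{proof}

Consider an auxiliary run of the construction in Section~\ref{sec:fixed} with $T=K$. Write $\tilde Z^{(i)}$ for its data sets, and $\tilde g_j$ for the probability that it misses in round $j$. Its batches are fresh, so $K^{-1}\sum_{j<K}\tilde g_j\le\alpha/6$ by Lemma~\ref{lem:rounds}. Let $g_j$ be the probability that the actual procedure misses when $T=j$.

Condition on the pairs in groups $0,\dots,j-1$, which have the same distribution in both runs. Rounds $0,\dots,j$ of the auxiliary run are exactly the actual procedure with $T=j$, applied to the sample $\tilde Z^{(j)}$ in place of $Z$. On the $2jb$ positions in these pairs, $\tilde Z^{(j)}$ is an i.i.d.\ sample. Independently, on the other $n'=n-2jb$ positions, it has the distribution in Lemma~\ref{lem:duplicates} with $m=(K-j)b$. Note that $n'-2m\ge n-2h\ge n/2$. By \eqref{eq:hfixed}, the density $\Lambda$ of $\tilde Z^{(j)}$ with respect to $P^n$ therefore satisfies
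$$\E(\Lambda-1)^2\le e^{\alpha/16}-1\le\alpha/8.$$
By the Cauchy--Schwarz inequality,
$$g_j-\tilde g_j\le\sqrt{g_j\,\alpha/8}\le g_j/2+\alpha/16.$$
So $g_j\le2\tilde g_j+\alpha/8$. Averaging over $j$ bounds the miscoverage by $\alpha/3+\alpha/8\le\alpha/2$.

The statement about the width is Theorem~\ref{thm:width}, applied given $T$ and the pairs.

\subsection{Proof of Theorem \ref{thm:lower}}

Both parts follow from one construction. For $\varepsilon\in(0,1]$, let $L_t$ be a product of $t$ independent factors, each equal to $1+\varepsilon$ with probability $(1+\varepsilon)/2$ and to $1-\varepsilon$ otherwise.

\begin{lemma}
\label{lem:layers}
There is an absolute constant $C_0$ with the following property. Let $n,J,R$ be positive integers, and let $\mathcal T\subseteq[2n]$ satisfy $\PP{N\in\mathcal T}\ge0.9$. Let $m$ be a random element of $\{0,\dots,R\}$, independent of $L_t$. Put $\Gamma=(1+\varepsilon^2)^J$, and suppose that
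\begin{itemize}
\item[(i)] $J\cdot\PP{2^m\le L_t<2^{m+1}}\ge12$ for every $t\in\mathcal T$;
\item[(ii)] $k\ge C_0\Gamma\,(n^2+(J+R)/\varepsilon^2)$.
\end{itemize}
Then $w^*(k,N)\ge\varepsilon/8$.
\end{lemma}

\begin{proof}
\emph{Step 1: the distributions and the algorithm.}
For each layer $j\in[J]$, let $m_j$ be an independent copy of $m$ and put $M_j=2^{m_j}$. For $\ell\in[M_j]$ and $z\in[k]$, let $c_{j,\ell}(z)$ be independent uniform signs. Put $c_{j,0}\equiv0$. We call the collection of all $m_j$ and $c_{j,\ell}$ the \emph{design}.

Given the design, draw $\theta_1,\dots,\theta_J$ independently, with $\theta_j=0$ with probability $1/2$ and $\theta_j$ uniform on $[M_j]$ otherwise. Define
$$W(z)=\prod_{j=1}^J(1+\varepsilon c_{j,\theta_j}(z)),\qquad S=\frac1k\sum_zW(z),\qquad P_\theta(z)=\frac{W(z)}{kS},$$
with $P_\theta$ uniform if $S=0$. The records are drawn from $P_\theta$.

For a sample $Z_1,\dots,Z_t$ and $\ell\in[M_j]$, put
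$$L_{j,\ell}=\prod_{i\le t}(1+\varepsilon c_{j,\ell}(Z_i)),\qquad\rho_{j,\ell}=\frac{L_{j,\ell}}{M_j+\sum_{\ell'\in[M_j]}L_{j,\ell'}}.$$
The selection algorithm, which depends on the design, picks the first pair $(j,\ell)$ with $\rho_{j,\ell}\in[1/4,3/4]$, or $(1,1)$ if there is none. It returns $f_{j,\ell}=(1+c_{j,\ell})/2$.

Suppose that $w^*<\varepsilon/8$. Then for each design there is an interval that fails at width $\varepsilon/8$ with probability at most $\alpha$ under every $P$. Use these intervals. The overall failure probability, with the design and $\theta$ random, is then at most $\alpha<1/5$. We show that it exceeds $0.23$ given $N=t$, for each $t\in\mathcal T$. Since $0.9\cdot0.23>1/5$, this is a contradiction.

\emph{Step 2: a regular event.}
Let $\mathcal G$ be the event that
$$|S-1|\le\frac1{1000n},\qquad\frac1k\sum_zW(z)^2\le1000\,\Gamma,\qquad
\left|P_\theta c_{j,\ell}-\varepsilon\one{\theta_j=\ell}\right|\le\frac\varepsilon8\quad\text{for all }j\text{ and }\ell\ge1.$$
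Given $(m_j,\theta_j)_j$, the variables $W(z)$ are i.i.d.\ with mean $1$ and second moment at most $\Gamma$. The first condition fails with probability at most $10^6n^2\Gamma/k$, by Chebyshev's inequality. The second fails with probability at most $0.001$, by Markov's inequality. Together they imply $\sum_zP_\theta(z)^2\le1003\,\Gamma/k$.

For $\theta_j\ne0$, the variables $W(z)c_{j,\theta_j}(z)$ have mean $\varepsilon$ and second moment at most $\Gamma$. Except with probability $256J\Gamma/(k\varepsilon^2)$, their average over $z$ is within $\varepsilon/16$ of $\varepsilon$ for all such $j$. With the first condition, this gives the third condition for $\ell=\theta_j$.

The codewords with $\ell\ne\theta_j$ are independent of $P_\theta$. Given the first two conditions, Hoeffding's inequality shows that one of them violates the third with probability at most
$$2J2^R\exp\left(-\frac{\varepsilon^2k}{128\cdot1003\,\Gamma}\right).$$

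By (ii) with $C_0$ large, $\mathbb P(\mathcal G^c)\le0.002$. On $\mathcal G$, two of the $t\le2n$ records coincide with probability at most $2n^2\cdot1003\,\Gamma/k\le0.001$.

\emph{Step 3: a planted model.}
Define a second law $\mathbb P^*$ for the design, $\theta$ and the sample. Draw $(m_j,\theta_j)_j$ as before, and let $Z_1,\dots,Z_t$ be uniformly random distinct points. For $\theta_j\ne0$, let each $c_{j,\theta_j}(Z_i)$ equal $+1$ with probability $(1+\varepsilon)/2$. All other signs are uniform, and all signs are independent given the preceding choices.

Take as base measure the one with uniform signs and an independent sample that is uniform on $[k]^t$. Relative to it, $\mathbb P$ has density $S^{-t}\prod_iW(Z_i)$ when $S>0$, while $\mathbb P^*$ has density
$$\frac{k^t}{k(k-1)\cdots(k-t+1)}\,\one{\text{the $Z_i$ are distinct}}\prod_iW(Z_i).$$
On $\mathcal G$, when the records are distinct, the ratio of the second density to the first is at least $S^t\ge0.998$. So the total variation distance between $\mathbb P$ and $\mathbb P^*$ is at most $0.002+0.001+0.002=0.005$.

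Since $\prod_iW(Z_i)$ factors over layers, Bayes' rule gives
$$\mathbb P^*\{\theta_j=\ell\mid\text{design},Z_1,\dots,Z_t\}=\rho_{j,\ell}.$$

\emph{Step 4: some layer is undecided.}
Call layer $j$ \emph{undecided} if
$$\theta_j\ne0,\qquad M_j\le L_{j,\theta_j}<2M_j,\qquad\sum_{\ell\in[M_j]\setminus\{\theta_j\}}L_{j,\ell}\le2M_j.$$
In that case $\rho_{j,\theta_j}\in[1/4,2/3]$.

Under $\mathbb P^*$, given $\theta_j\ne0$, the variable $L_{j,\theta_j}$ is distributed as $L_t$ and is independent of $m_j$. The other $L_{j,\ell}$ are independent of it and have mean one, so the third condition holds with conditional probability at least $1/2$. By (i), each layer is undecided with probability at least $3/J$. The layers are independent given the sample points. Hence the algorithm finds a pair with $\rho_{j,\ell}\in[1/4,3/4]$ with $\mathbb P^*$-probability at least $1-e^{-3}$.

\emph{Step 5: the interval fails.}
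For the selected pair $(j,\ell)$, put $\beta^\circ=(1+\varepsilon\one{\theta_j=\ell})/2$. Let $\mathcal E$ be the event that the interval has half-width larger than $\varepsilon/8$ or lies at distance more than $\varepsilon/16$ from $\beta^\circ$.

The two possible values of $\beta^\circ$ differ by $\varepsilon/2$. An interval of half-width at most $\varepsilon/8$ cannot be within $\varepsilon/16$ of both. Given the design and the sample, the interval is independent of $\theta$, and on the event of Step~4 each value has conditional probability at least $1/4$. So $\mathbb P^*(\mathcal E)\ge(1-e^{-3})/4>0.2375$.

On $\mathcal G$, the true target $P_\theta f_{j,\ell}$ is within $\varepsilon/16$ of $\beta^\circ$, so the interval fails on $\mathcal E\cap\mathcal G$. Finally, $\mathbb P(\mathcal E\cap\mathcal G)\ge0.2375-0.005-0.002>0.23$.
\end{proof}

\paragraph{Part (b).}
Take $\varepsilon=1$, $\mathcal T=\{n\}$, $m=R=n$ and $J=12$. Then $L_n=2^n$ almost surely, so (i) holds. Condition (ii) holds for $k\ge Cn^2$.

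\paragraph{Part (a).}
Let $\mathcal T$ be the given set, so that $h\le2n$. For a small absolute constant $c_1\le1/2$, put
$$\varepsilon=c_1\min\left\{1,\ (\log k/h)^{1/4},\ (\log k/\sqrt n)^{1/3}\right\}.$$
Then $\varepsilon\ge c_1(2n)^{-1/4}$, so $n\varepsilon^2\ge23$ once $n\ge C$.

Let $t\in\mathcal T$. The variable $\log_2L_t$ is a sum of $t$ independent terms. Each is at most $2\varepsilon$ in absolute value, and their common mean is a divergence that lies in $[0,2\varepsilon^2]$. By Chebyshev's inequality, $\log_2L_t$ is within $6\varepsilon\sqrt n$ of its mean with probability at least $3/4$. Also,
$$\PP{L_t<1}\le\E L_t^{-1/2}=\left(\frac{\sqrt{1+\varepsilon}+\sqrt{1-\varepsilon}}2\right)^t\le e^{-t\varepsilon^2/8}\le\frac14.$$
As $t$ ranges over $\mathcal T$, the mean moves by at most $2h\varepsilon^2$ and stays below $4n\varepsilon^2$. So there is a set $\mathcal R\subseteq\{0,\dots,4n\}$, not depending on $t$, with
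$$|\mathcal R|\le2h\varepsilon^2+12\varepsilon\sqrt n+2,\qquad\PP{\lfloor\log_2L_t\rfloor\in\mathcal R}\ge1/2.$$

Let $m$ be uniform on $\mathcal R$, and put $R=4n$ and $J=24|\mathcal R|$. Then (i) holds. For $c_1$ small enough,
$$\log\Gamma\le J\varepsilon^2\le24\,(2h\varepsilon^4+12\varepsilon^3\sqrt n+2\varepsilon^2)\le\tfrac14\log k.$$
Moreover $J+R=O(n)$ and $\varepsilon^{-2}=O(\sqrt n)$. The right side of (ii) is therefore $O(k^{1/4}n^2)$, which is at most $k$ when $k\ge Cn^3$. Lemma~\ref{lem:layers} now gives the bound with $c=c_1/8$.

\subsection{Proof of Corollary \ref{cor:main}}

For the upper bounds, take $Q$ uniform and $D=\log k$. We may assume that $w\le1$, since $w^*\le1/2$ always. In (a) and (b), apply Theorems~\ref{thm:valid} and~\ref{thm:width} with $h=n$ and $h=\lfloor\sqrt n\rfloor$, respectively. The failure probability is at most $\alpha/3+\alpha/2+\PP{N<h}\le\alpha$ for large $n$. In (c), apply Theorem~\ref{thm:fixed}.

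For the lower bound in (a), apply Theorem~\ref{thm:lower}(a) with $h=n+1$, and note that $(\log k/\sqrt n)^{1/3}\ge(\log k/n)^{1/4}$. In (b), Chebyshev's inequality gives $|N-n|\le4\sqrt n$ with probability at least $15/16$, so we may take $h\le8\sqrt n+1$. The lower bound in (c) is Theorem~\ref{thm:lower}(b).

It remains to check the two equivalences. If $n/\log k$ in (a), or $n/\log^2k$ in (b), tends to infinity, then the upper bound tends to zero. If it stays bounded along a subsequence, then $k\ge Cn^3$ eventually along that subsequence, and the lower bound stays away from zero.

\end{document}
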